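# The largest intersecting families in almost simple 2-transitive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all intersecting families of maximum size in every almost simple 2-transitive permutation group. In particular, the unitary, Suzuki, Ree and symplectic groups have the strict Erdős–Ko–Rado property. For the groups of Lie rank one, we adapt the spanning argument of Guralnick, Herzig and Tiep for adequate groups and use it to obtain congruences.

## 1. Introduction

Let $G$ be a 2-transitive group on a set $\Omega$ of size $n$. A set $S\subseteq G$ is *intersecting* if any two of its elements agree at some point. The basic examples are the *stars* $G_{x\to y}=\{g:gx=y\}$. The best general results are the following.

**Theorem A** (Meagher–Spiga–Tiep [MST]). *An intersecting set has at most $|G|/n$ elements.*

Call an intersecting set *extremal* if it has exactly $|G|/n$ elements.

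**Theorem B** (Meagher–Sin [MSi]). *The indicator function of an extremal set is a linear combination of indicator functions of stars.*

The problem left open in [MST] is to determine the extremal sets. One says that $G$ has the *strict EKR property* if they are all stars. This was known for:

- symmetric groups [CK], and more generally all 3-transitive groups (completed by Pantangi [Pa]);
- $\mathrm{PGL}_2(q)$ [MS1], and $\mathrm{PSL}_2(q)$ for odd $q>3$ [LPSX];
- various small groups, by computer [AM], including $\mathrm{PSU}_3(3)$ [Me]. The case of $\mathrm{PSU}_3(q)$ with $q>3$ is left open in [Me].

In $\mathrm{PGL}_m(q)$, the extremal sets are the cosets of point and hyperplane stabilisers. This is due to Meagher and Spiga [MS2] for $m=3$, and to Spiga [Sp] in general.

We solve the problem for all almost simple groups. If $G$ preserves a symmetric design on $\Omega$, a *block star* is a set $\{g:g\Delta=\Delta'\}$, where $\Delta,\Delta'$ are blocks. Block stars are extremal, because the actions on points and on blocks have the same character.

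**Main Theorem.** *Let $G$ be an almost simple 2-transitive group of degree $n$.*

1. *Suppose that $G$ has socle $\mathrm{PSL}_m(q)$, $m\ge3$, acting on projective points, or that $(G,n)$ is $(\mathrm{PSL}_2(11),11)$, $(A_7,15)$ or $(HS,176)$. Then the extremal sets are the stars and the block stars of the invariant symmetric design.*
2. *If $(G,n)=(\mathrm{P\Gamma L}_2(8),28)$, the extremal sets are obtained by intersecting each of the three cosets of $\mathrm{PSL}_2(8)$ with an independently chosen star and taking the union.*
3. *In every other case, every extremal set is a star.*

To my knowledge, this is new for socles $\mathrm{PSU}_3(q)$ with $q>3$, $\mathrm{Sz}(q)$, ${}^2G_2(q)$, $\mathrm{Sp}_{2m}(2)$ in degree greater than $28$, $HS$ and $Co_3$. It is also new for $\mathrm{PSL}_m(q)\ne\mathrm{PGL}_m(q)$ with $m\ge3$. Affine groups are not treated here.

**Method.** To show that certain group elements span an endomorphism algebra in positive characteristic, Guralnick, Herzig and Tiep [GHT] regard the span as a submodule. They check that it covers the head, and use the Artin–Wedderburn theorem to produce elements of it. Section 3 applies this idea to permutation matrices, with Brauer trees supplying the module structure. It gives congruences for the numbers $|S\cap G_{x\to y}|$, which replace the usual calculation of the rank of the derangement matrix.

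For groups with few orbits on triples we use third moments, as Ellis, Filmus and Friedgut [EFF] did for $S_n$, and an argument of Fournier [Fo]. The list of almost simple 2-transitive groups [MST, Table 1] depends on the classification of finite simple groups.

## 2. Preliminaries

Throughout, $S$ is extremal, $f$ is its indicator function, and $N=n-1$. Translates of $S$ and the set $S^{-1}$ are also extremal.

Let $\rho$ be the absolutely irreducible representation on the sum-zero subspace $V\subset\mathbb R^\Omega$, and let $\psi$ be its character. Let $e_x$ be the projection to $V$ of the basis vector at $x$. Operators carry the Hilbert–Schmidt inner product. Put
$$P=\frac1{|S|}\sum_{s\in S}\rho(s),\qquad h(g)=\langle P,\rho(g)\rangle,\qquad B_{xy}=\frac{|S\cap G_{x\to y}|}{|S|}.$$
Then $\langle e_y,Pe_x\rangle=B_{xy}-1/n$. Theorem B and Fourier inversion give
$$f=\frac{1+Nh}{n}.\tag{1}$$
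Thus $h=1$ on $S$ and $h=-1/N$ elsewhere. Averaging $h$ over $S$ gives $\|P\|=1$.

The nonnegative matrix $C=NB$ therefore has all row and column sums equal to $N$, and
$$\sum_{x,y}C_{xy}^2=2N^2,\qquad \sum_xC_{x,gx}=nf(g)+n-2.\tag{2}$$

*Remark.* For unitary groups, [MSi] relies on [Me], which excludes $q=5$. Here is a direct proof of Theorem B for $\mathrm{PSU}_3(5)$. Put $w_\chi=\sum_{s,t\in S}\chi(s^{-1}t)\ge0$. The classes $3A$ and $6A$ consist of derangements, so $\sum_\chi w_\chi\chi$ vanishes on them. By [At], $(\chi(3A)+3\chi(6A))/4$ equals $-1$ for $\chi=\psi$ and is nonnegative otherwise. Hence $w_\psi\ge w_1=|S|^2$. Since $\sum_\chi\chi(1)w_\chi=n|S|^2$, all other $w_\chi$ vanish, as required.

**Lemma 1.**

(a) *If $K\le G$ is transitive, every coset of $K$ contains $|K|/n$ elements of $S$.*

(b) *If $K\le G$ is 2-transitive, then $S\cap K$ is extremal in $K$ and determines $S$.*

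(c) *If $\mathcal K\subseteq G$ is closed under conjugation and $s\in S$, then $|s^{-1}S\cap\mathcal K|=|G_x\cap\mathcal K|$.*

*Proof.* Use (1). For (a), $\sum_{k\in K}\rho(k)=0$. For (b), $\rho(K)$ spans $\mathrm{End}(V)$. For (c), $\sum_{k\in\mathcal K}\rho(k)$ is scalar, so the count is independent of $S$ and $s$. Evaluate it at $S=G_x$, $s=1$. ∎

Let $d$ be the minimum of $\chi(1)/\mu_\chi$ over the nontrivial irreducible constituents $\chi$ of the permutation character of $G_x$ on $\Omega\setminus\{x\}$, where $\mu_\chi$ is the multiplicity.

**Lemma 2.** *If $d>1$ and $S$ is not a star, then for all $x,y$,*
$$B_{xy}\le\frac{n-2}{n(d-1)},\qquad\text{equivalently}\qquad \langle e_y,Pe_x\rangle\le\theta:=\frac{N-d}{n(d-1)}.$$

*Proof.* Translate so that $x=y$. On $G_x$ we have $h(g)=p+\langle P',\rho(g)|_{e_x^\perp}\rangle$. Here $p=(nB_{xx}-1)/N<1$, and the compression $P'$ of $P$ to $e_x^\perp$ satisfies $\|P'\|^2\le1-p^2$.

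On the $\chi$-isotypic component, only the partial trace of $P'$ over the multiplicity space contributes. Taking this partial trace increases squared norms by a factor of at most $\mu_\chi$. By Schur orthogonality, $h|_{G_x}$ has mean $p$ and variance at most $(1-p^2)/d$.

Since $h$ takes only the values $1$ and $-1/N$, that variance equals $(1-p)(p+1/N)$. Cancel $1-p$ and rearrange. ∎

## 3. A spanning lemma and its consequences

In Sections 3–5, $G$ is one of the following simple groups. The table also defines a divisor $a\ge5$ of $n$, coprime to $n/a$.

| $G$ | $n$ | $a$ |
|---|---|---|
| $\mathrm{PSU}_3(q)$, $q\ge3$ | $q^3+1$ | $(q^2-q+1)/\gcd(3,q+1)$ |
| $\mathrm{Sz}(q)$, $q\ge8$ | $q^2+1$ | $q-\sqrt{2q}+1$ |
| ${}^2G_2(q)$, $q\ge27$ | $q^3+1$ | $q-\sqrt{3q}+1$ |

The stabiliser $G_x$ has a normal subgroup $U_x$ acting regularly on $\Omega\setminus\{x\}$. Its centre $Z_x$ has order $q$. Summing the second identity in (2) over a coset of $U_x$ gives
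$$C_{xy}=|S\cap gU_x|\qquad(g\in G_{x\to y}).\tag{3}$$
In particular, $C$ is an integer matrix.

Let $\ell$ be a prime dividing $a$. The Sylow $\ell$-subgroups of $G$ are cyclic. In the Brauer tree of the principal block, the Steinberg character $\psi$ has exactly two neighbours, one of which is $1_G$. See [Ge], [Bu] and [Hi] respectively; these are the Coxeter cases of [DR]. Thus $\psi$ modulo $\ell$ has just two composition factors: the trivial module and a simple module $H$ of dimension $n-2$.

Let $L$ be the lattice of sum-zero vectors in $\mathbb Z^\Omega$. Identify $L\otimes L$ with the integer matrices whose row and column sums vanish.

**Lemma 3.** *The differences of the permutation matrices of $G$ span a sublattice of $L\otimes L$ of finite index prime to $a$. Consequently, for all $x,x',y,y'$,*
$$C_{xy}+C_{x'y'}\equiv C_{xy'}+C_{x'y}\pmod a.\tag{4}$$

*Proof.* Fix a prime $\ell\mid a$. Put $k=\overline{\mathbb F}_\ell$ and $\bar L=L\otimes k$. Then $\bar L$ contains the constants, with quotient $H$.

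The dual module $k^\Omega/k$ has no nonzero fixed vector. Indeed, if $gv-v$ is constant for all $g$, it defines a homomorphism $G\to k$. This homomorphism is zero, so $v$ is constant. Hence $\bar L$ has head $H$, and the $G\times G$-module $\bar L\otimes\bar L$ has head $H\otimes H\cong\mathrm{End}(H)$.

The span of the differences is a $G\times G$-submodule. Its image in the head is the image in $\mathrm{End}(H)$ of the augmentation ideal of $kG$. By Artin–Wedderburn, this is all of $\mathrm{End}(H)$. So the span is $\bar L\otimes\bar L$, which proves the first assertion.

By (2), the inner product of $C$ with each difference is divisible by $n$. Its inner product with every element of $L\otimes L$ is therefore divisible by $a$. This is (4). ∎

**Lemma 4.** *Let $a\ge5$ divide $n$. Let $C$ be any nonnegative integer $n\times n$ matrix that satisfies (4), has row and column sums $n-1$, and has $\sum C_{xy}^2=2(n-1)^2$. Then*
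$$C_{xy}=1_X(x)+1_Y(y)-1+aM_{xy},\tag{5}$$
*where $M$ is a nonnegative integer matrix and $|X|,|Y|>n/2$. There are integers $j,j'\ge0$ with $|X^c|=1+aj$ and $|Y^c|=1+aj'$. The columns of $M$ in $Y$ have sum $j$, and its rows in $X$ have sum $j'$. With $J=j+j'$,*
$$a^2\sum_{x,y}M_{xy}(M_{xy}-1)=n\bigl(n-a-a(a-1)J\bigr)+2a^2jj'.\tag{6}$$

*Proof.* The difference of two rows has sum zero, and its entries $t$ have a common residue $c\in\{0,\dots,a-1\}$. Summing $(t-c)(t-c+a)\ge0$ shows that its squared norm is at least $n(a-1)$ when $c\neq0$.

These squared norms, over all ordered pairs of rows, total $2n(n-1)^2$. So fewer than half of the pairs are incongruent. Hence some congruence class $X$ of rows has more than $n/2$ members. Choose a class $Y$ of columns similarly.

Each row is constant modulo $a$ on $Y$, and its sum forces this residue to be $0$ or $1$. The same holds for columns on $X$. Suppose the residue on $X\times Y$ were $0$. A row or column outside these classes would then have only the residues $1$ and $2$, which is impossible with sum $n-1$. All entries would therefore be divisible by $a$, which is also impossible. So the residue on $X\times Y$ is $1$, and (5) follows.

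The assertions about $j,j'$ follow from the row and column sums. Finally, put $R=C-aM$, $b=|X^c|$ and $b'=|Y^c|$. Then
$$\sum R_{xy}=n(n-b-b'),\qquad\sum C_{xy}R_{xy}=(n-1)(n-b-b'),$$
and $\sum R_{xy}^2=(n-b)(n-b')+bb'$. Expanding $\sum(C_{xy}-R_{xy})(C_{xy}-R_{xy}-a)$ gives (6). ∎

## 4. Unitary and Suzuki groups

Equations (2) and (5) give
$$\sum_xM_{x,gx}=J+\frac na f(g).$$
If some $M_{xy}>J$, then $G_{x\to y}\subseteq S$, and $S$ is a star.

If $J=0$, then $M$ has an entry $n/a>0$, and we are done. If $J=1$, we may assume $(j,j')=(1,0)$, replacing $S$ by $S^{-1}$ if necessary. Then (6) gives $n\ge a^2$, and coprimality gives $n/a>a$. The column of $M$ outside $Y$ has sum $n/a+1$ and is supported on the $a+1$ points of $X^c$. It has an entry at least $2$, so again we are done.

Since $2aj'<n$, equation (6) gives $J\le(n/a-1)/(a-2)$. This is less than $2$ except for $\mathrm{Sz}(8)$ and $\mathrm{PSU}_3(5)$. For these two groups, (6) leaves the following cases, up to inversion.

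| $G$ | $(n,a)$ | $(j,j')$ |
|---|---|---|
| $\mathrm{Sz}(8)$ | $(65,5)$ | $(1,1),(1,2),(2,0),(3,0)$ |
| $\mathrm{PSU}_3(5)$ | $(126,7)$ | $(1,1),(2,0)$ |

We now exclude them.

**Choice of two columns.** Some $y\in Y$ and $z\in\Omega$ satisfy $M_{zy}=1$. This is clear if $j=1$. Otherwise $|Y|=N$, and failure would make the left side of (6) at least $2a^2N$. This is $3200$ or $12250$, whereas the right side is at most $1300$ or $4410$ respectively.

Row $z$ of $M$ has at most $N/a<|Y|$ nonzero entries in $Y$. So we can choose $y'\in Y$ with $M_{zy'}=0$. Let $E$ be the union of the supports of columns $y$ and $y'$ of $M$. Then $|E|\le2j$.

By double counting, two given points lie in one $Z_x$-orbit for exactly $q-1$ points $x$. In every listed case, $|X|>2j+(2j-1)(q-1)$. Choose $x\in X\setminus E$ such that the $Z_x$-orbit of $z$ contains no other point of $E$. Then $C_{xy}=C_{xy'}=1$.

Label the $Z_x$-orbits on $\Omega\setminus\{x\}$ as $O_i$, $i\in F$, where $F=\mathbb F_8$ or $\mathbb F_{25}$ respectively. We can do this so that $G_x/Z_x$ acts as
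$$\{i\mapsto\lambda i+b:\lambda\in\Lambda,\ b\in F\},$$
where $\Lambda\le F^\times$ has order $7$ or $8$. Write $C(O,O')$ for the sum of the entries of $C$ in $O\times O'$. Then
$$C(O_i,y)-C(O_i,y')=a\,m_i,\tag{7}$$
where some $m_i$ equals $1$ and at most $2j$ of the $m_i$ are nonzero.

**A congruence modulo $q$.** Fix $g_0\in G_{x\to y}$ and put $D(i,k)=C(O_i,g_0O_k)$. By (3), $S\cap G_{x\to y}$ induces exactly one map $i\mapsto\lambda i+b_\lambda$ for each $\lambda\in\Lambda$. Summing (2) over cosets of $Z_x$ gives the first congruence below, and the row sums of $C$ give the second:
$$\sum_iD(i,\lambda i+b)\equiv\delta_{b,b_\lambda},\qquad\sum_kD(i,k)\equiv-C(O_i,y)\pmod q.\tag{8}$$

**The group $\mathrm{Sz}(8)$.** Let $A(i,k)$ count the lines $k=\lambda i+b_\lambda$ through $(i,k)$. The $8\times8$ matrix $A$ has row and column sums $7$. Any two of the seven lines meet once, so $\sum A(i,k)^2=98$.

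Summing $D$ over all nine affine lines through $(i,k)$ shows that $A(i,k)-C(O_i,y)$ is independent of $i$ modulo $8$. So Lemma 4 applies to $A$ with $n=a=8$. It gives $C(O_i,y)\equiv\text{const}-\delta_{i,i_0}$ for some $i_0$. The same holds for $y'$, and therefore
$$5m_i\equiv c-\delta_{i,i_0}+\delta_{i,i_1}\pmod8$$
for some $c,i_0,i_1$. At least two of the $m_i$ vanish, while each of the residues $c\pm1$ occurs at most once. Hence $c\equiv0$. But then no $m_i$ equals $1$, a contradiction.

**The group $\mathrm{PSU}_3(5)$.** By (8), the following identities hold in $F$:
$$\sum_{i,k}D(i,k)(k-\lambda i)^e=b_\lambda^e\qquad(\lambda\in\Lambda,\ e\ge0).$$
The case $e=1$ gives $b_\lambda=k_0-\lambda i_0$ for some $i_0,k_0$. For $e\le7$, both sides are then polynomials in $\lambda$ of degree at most $7$ that agree at eight points. Comparing coefficients of $\lambda^e$ gives
$$\sum_i\bigl(C(O_i,y)+\delta_{i,i_0}\bigr)i^e=0\qquad(0\le e\le7).$$

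Subtract the corresponding equations for $y'$. The function $7m_i+\delta_{i,i_0}-\delta_{i,i_1}$ is supported on at most six points, so by Vandermonde's determinant it vanishes modulo $5$. This is impossible where $m_i=1$.

## 5. Ree groups

Let $G={}^2G_2(q)$ with $q\ge27$. We use the following standard facts; see [Wa] and [Ca, Chapter 13].

**(R1)** A two-point stabiliser $T=G_{x,x'}$ is cyclic of order $q-1$. Its elements of order greater than $2$ fix only $x,x'$ and have trivial centraliser in $U_x$. There are epimorphisms $\alpha_x:G_x\to\mathbb F_q^\times$ with kernel $U_x$, compatible with conjugation, such that $\alpha_{x'}=\alpha_x^{-1}$ on $T$.

**(R2)** An involution $t$ fixes $q+1$ points. Its centraliser $\langle t\rangle\times\mathrm{PSL}_2(q)$ acts on them as on the projective line. The group $G_x$ has $q^2$ involutions, all in one coset of $U_x$.

**(R3)** For an involution $t\in G_x$, the derived group $U_x'=C_{U_x}(t)\times Z_x$ is elementary abelian of order $q^2$. If $1\ne u\in C_{U_x}(t)$, the involutions commuting with $u$ are the elements of $tZ_x$.

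**(R4)** In the 7-dimensional representation $\varrho$ in characteristic $3$, the group $G_x$ is upper triangular and $T$ is diagonal. In additive notation, the weights are
$$(\omega_1,\dots,\omega_7)=(2\alpha+\beta,\ \alpha+\beta,\ \alpha,\ 0,\ -\alpha,\ -\alpha-\beta,\ -2\alpha-\beta).$$
On $T$ we have $\alpha=\alpha_x$ and $\beta=\sqrt{3q}\,\alpha$.

Put $(U_1,U_2,U_3,U_4)=(U_x,U_x',Z_x,1)$. For $m=1,2,3$, the coordinate at the short root $\omega_{4-m}$ identifies $U_m/U_{m+1}$ with $\mathbb F_q$, and $T$ acts on it through that root. For $u\in U_m$, the entry $\varrho(u)_{kl}$ is a fixed nonzero multiple of this coordinate whenever $\omega_k-\omega_l=\omega_{4-m}$.

**Lemma 5.** *If $s\in S$ and $C_{x,sx}=1$, then $s^{-1}S\cap G_x$ is a two-point stabiliser.*

*Proof.* We may assume $s=1$. By (3), $S\cap G_x=\{c(\tau)\tau:\tau\in T\}$ with $c(\tau)\in U_x$.

Since $C$ is integral and $3\nmid n$, equation (2) expresses $f|_{G_x}$ modulo $3$ as a linear combination of indicators of sets $uTu'$, with $u,u'\in U_x$. (The constant function is also such a combination.) For a character $\chi:G_x/U_x\to\mathbb F_q^\times$, triangularity gives
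$$\sum_{g\in uTu'}\chi(g)^{-1}\varrho(g)_{kl}=0\qquad\text{unless }\chi|_T\in\{\omega_k,\dots,\omega_l\}.$$
The same therefore holds for the sum over $S\cap G_x$. By Fourier inversion on $T$, the function $\varrho(c(\tau))_{kl}$ is a combination of the characters $\omega_i-\omega_l$, $k\le i\le l$.

Suppose that all $c(\tau)$ lie in $U_m$. Apply this observation to the following entries.

| $m$ | Entry | Permitted characters |
|---|---|---|
| 1 | $(3,4)$ | $0,\ \alpha$ |
| 2 | $(1,3)$ | $0,\ \beta,\ \alpha+\beta$ |
| 2 | $(2,4)$ | $0,\ \alpha,\ \alpha+\beta$ |
| 3 | $(2,5)$ | $0,\ \alpha,\ 2\alpha,\ 2\alpha+\beta$ |
| 3 | $(3,6)$ | $0,\ \beta,\ \alpha+\beta,\ 2\alpha+\beta$ |

The six characters appearing here are distinct on $T$. Hence the image of $c(\tau)$ in $U_m/U_{m+1}$ has the form $b+b'\omega_{4-m}(\tau)$. After translating $S$ on the left and right by elements of $U_m$, all $c(\tau)$ lie in $U_{m+1}$.

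Three such steps show that the original set $S\cap G_x$ has the form $uTu'$. It contains $1$, so it is a conjugate of $T$. ∎

**Lemma 6.** *Let $T_1,T_2$ be two-point stabilisers containing the same involution $t$. If $T_1\cup T_2$ is intersecting, then $T_1$ and $T_2$ have a common fixed point.*

*Proof.* Suppose not, and work in $C_G(t)/\langle t\rangle=\mathrm{PSL}_2(q)$. Take the image of $T_1$ to be diagonal, and let $g=(g_{ij})$ generate the image of $T_2$. Then $g_{12}g_{21}\ne0$, so $g_{11}g_{22}\neq1$. Also $g$ has odd order, so $(g_{11},g_{22})\ne(0,0)$. It follows that
$$(g_{11}\lambda^2+g_{22})^2-4\lambda^2$$
has a simple root over $\overline{\mathbb F}_q$.

By Weil's bound, this polynomial takes a nonsquare value at no fewer than $(q-4-3\sqrt q)/2>2$ points of $\mathbb F_q$, all of them nonzero. So for some $\lambda$, the trace $v$ of $\mathrm{diag}(\lambda,\lambda^{-1})g$ is nonzero and $v^2-4$ is a nonsquare.

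The order of this element exceeds $2$ and divides $(q+1)/2$. As $q\equiv3\pmod8$, it is divisible by an odd prime dividing $q+1$. Such a prime does not divide $|G_x|$. Thus $T_1T_2$ contains a derangement, a contradiction. ∎

Now suppose that $S$ is not a star. A nontrivial constituent $\chi$ of $\mathrm{Ind}_T^{G_x}1$ has no $U_x$-fixed vector. If $\tau\in T$ has order greater than $2$, its class in $G_x$ is $\tau U_x$, so $\chi(\tau)=0$. Hence $\mu_\chi\le2\chi(1)/(q-1)$. Lemma 2 gives
$$c_{\max}:=\max C_{xy}<\frac{2q^3}{q-3}.\tag{9}$$

Let $\mathcal P$ be the set of pairs $(s,t)$ such that $t$ is an involution and $s,st\in S$. By Lemma 1(c), $|\mathcal P|=q^2|S|$. Let $\nu(s,t)$ count the elements $u$ of order $3$ that commute with $t$ and satisfy $su\in S$. Let $\mathcal T$ be the set of all the resulting triples $(s,t,u)$. We estimate $|\mathcal T|$ in two ways.

**Lower bound.** Call $x$ *good* for $(s,t)\in\mathcal P$ if $tx=x$ and $C_{x,sx}=1$. Let $\gamma(s,t)$ be the number of good points.

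By (5), every entry of $C$ other than $0$ or $1$ is at least $a-1\ge18$. Since $\sum C_{xy}(C_{xy}-1)=N(n-2)$, these large entries have sum less than $nN/17$. So more than $16nN/17$ entries equal $1$. By Lemma 5, each contributes $q-1$ to $\sum\gamma$. As $|S|=N(q-1)$, the mean of $\gamma$ satisfies
$$\bar\gamma>\tfrac{16}{17}q\ge\tfrac34(q+1).$$

Fix a generator $\zeta$ of $\mathbb F_q^\times$. For a good point $x$, write $s^{-1}S\cap G_x=G_{x,x'}$. This group contains $t$. Let $\tau_x$ be its element with $\alpha_x(\tau_x)=\zeta$.

By Lemma 6, the pairs $\{x,x'\}$ meet one another. A good point lies in only one such pair. If $\gamma(s,t)\ge3$, it follows that all the points $x'$ equal a single point $x_0$, which is not good. Then $\alpha_{x_0}(\tau_x)=\zeta^{-1}$ for every good $x$. The elements $\tau_x^{-1}\tau_z$, for good $z\ne x$, are therefore distinct nonidentity elements of $C_{U_{x_0}}(t)$. Thus, whatever the value of $\gamma(s,t)$,
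$$\nu(s\tau_x,t)\ge\gamma(s,t)-2.$$

The map $(s,t,x)\mapsto(s\tau_x,t,x)$ permutes the triples in which $x$ is good. Summing over them gives $\sum\gamma\nu\ge\sum\gamma(\gamma-2)$. Since $\gamma\le q+1$, convexity yields
$$|\mathcal T|\ge|\mathcal P|\,\frac{\bar\gamma(\bar\gamma-2)}{q+1}\ge\tfrac12q^2(q-1)|S|.\tag{10}$$

**Upper bound.** For $(s,t,u)\in\mathcal T$, let $x$ be the unique fixed point of $u$, and put $w=|S\cap stZ_x|$. By (R3), the triples with given $s$ and $u$ contribute $1$ to $\sum1/w$. Also $u\in U_x'\setminus Z_x$. Lemma 1(c) therefore gives
$$\sum_{\mathcal T}\frac1w\le(q^2-q)|S|.$$

Next fix $s'=st$ and $x$. A triple is then determined by $su=s'tu$, because $tu$ determines $t$ and $u$. These elements of $S$ lie in one coset of $U_x$. By (3), there are at most $c_{\max}$ of them. Lemma 1(c) also gives $\sum_x(|S\cap s'Z_x|-1)=q-1$. Hence
$$\sum_{\mathcal T}(w-1)\le c_{\max}(q-1)|S|.$$

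Write $|\mathcal T|=y(q-1)|S|$. The inequality $|\mathcal T|^2\le(\sum1/w)(\sum w)$ becomes $y^2\le q(y+c_{\max})$. By (10), $y\ge q^2/2$, so
$$c_{\max}\ge q^2(q-2)/4.$$
With (9), this gives $(q-2)(q-3)<8q$, which is false for $q\ge27$. So $S$ is a star.

## 6. Groups with few orbits on triples

The function $h$ has mean zero and values $1,-1/N$. Its third moment is therefore $(n-2)/N^2$.

The dimension of $(V^{\otimes3})^G$ is the number of orbits on ordered triples of distinct points. Let $(\Theta_i)$ be a basis of this space, with Gram matrix $\Gamma$, and put $m_{ij}=\langle\Theta_i,P^{\otimes3}\Theta_j\rangle$. Averaging $\rho(g)^{\otimes3}$ gives the projection onto this space, so
$$\frac{n-2}{N^2}=\sum_{i,j}(\Gamma^{-1})_{ij}m_{ij}.\tag{11}$$
We always take $\Theta_1=\sum_xe_x^{\otimes3}$. Then
$$\Gamma_{11}=\frac{N(n-2)}n,\qquad m_{11}=\sum_{x,y}\langle e_y,Pe_x\rangle^3.$$

If $k$ real numbers $t_i\le c$ have sum $0$ and sum of squares $1$, then
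$$\sum t_i^3\le c-\frac1{kc}.\tag{12}$$
To see this, expand $\sum(t_i-c)(t_i+1/(kc))^2\le0$. In particular, if $S$ is not a star, Lemma 2 gives
$$m_{11}\le\theta-\frac1{n^2\theta}.\tag{13}$$

The orbit sizes and character degrees quoted below are standard [At, BV].

### 6.1 Symmetric designs

Suppose $G$ preserves a symmetric design with block size $k<n/2$, and $S$ is neither a star nor a block star. For a block $\Delta$, let $e_\Delta$ be the positive multiple of $\sum_{x\in\Delta}e_x$ with the same length as $e_x$. Put $\Theta_2=\sum_\Delta e_\Delta^{\otimes3}$.

The inner product $\langle e_x,e_\Delta\rangle$ is $b_+$ for $x\in\Delta$ and $-b_-$ otherwise, where
$$b_+^2=\frac{N(n-k)}{kn^2},\qquad b_-^2=\frac{Nk}{(n-k)n^2}.$$
Thus $\Gamma_{22}=\Gamma_{11}$ and $\Gamma_{12}=N(b_+-b_-)$. The numbers $\langle e_\Delta,Pe_x\rangle$ are averages of these inner products, and their squares sum to $1$. Hence $m_{21}\ge-b_-$, and likewise $m_{12}\ge-b_-$. In our examples the two actions have the same $d$, so (13) also bounds $m_{22}$.

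The groups $\mathrm{PSL}_m(q)$ with $m\ge3$, and $A_7$ in degree $15$, have two orbits on triples. The nontrivial constituent degrees for $G_x$ are $k-1$ and $k(q-1)$, where $q=2$ for $A_7$. For $\mathrm{PSL}_2(11)$ in degree $11$, there are again two orbits, with $k=5$ and degrees $4,5$.

Put $c=\Gamma_{12}/\Gamma_{11}\in(0,1)$. For these groups, (11) gives
$$\frac{(1-c^2)(n-2)^2}{N}\le2n\theta+2ncb_-.$$
The left side equals
$$\frac{(n-2)^2}{N}-\frac{(n-2k)^2}{k(n-k)}>n-1-\frac nk.$$
Also $ncb_-=\dfrac{N(n-2k)}{(n-k)(n-2)}\le1$. Therefore
$$n-1-\frac nk<\frac{2(n-2)}{d-1}.$$
This is false when $k\ge3$ and $d\ge4$. Among these groups, only $\mathrm{PGL}_3(2)$ and $\mathrm{PGL}_3(3)$ remain, and they are covered by [MS2].

### 6.2 The Higman–Sims group

Keep the notation and assumptions of §6.1. Here $n=176$ and $k=50$. There are three orbits on triples, and the nontrivial constituent degrees are $21,28,125$. Thus
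$$\theta=\tfrac7{160},\qquad b_+=\tfrac{21}{176},\qquad b_-=\tfrac{25}{528}.$$

In its 22-dimensional representation, $HS$ permutes $176$ equiangular lines. They are spanned by unit vectors $\xi_x$ with mutual inner products $\pm1/5$. Comparing Gram matrices shows that
$$\iota(e_x)=\sqrt{25/24}\,\bigl(\xi_x\xi_x^{\mathsf T}-I/22\bigr)$$
defines an equivariant isometry of $V$ into the traceless symmetric matrices.

The outer automorphism gives a second such system of lines, indexed by blocks. Since $V$ occurs only once in the 253-dimensional space of symmetric matrices, the same formula holds for $\iota(e_\Delta)$ up to sign. The sign is positive, because two matrices of the displayed form have inner product at least $-25/528>-b_+$.

Put $\Theta_3(u,v,w)=\mathrm{tr}(\iota(u)\iota(v)\iota(w))$. Then
$$\Gamma_{11}=\tfrac{15225}{88},\quad\Gamma_{12}=\tfrac{3325}{264},\quad\Gamma_{13}=\Gamma_{23}=\tfrac{1680}{11}\bigl(\tfrac{25}{24}\bigr)^{3/2},\quad\Gamma_{33}=\tfrac{52325}{99}.$$

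Only the last value needs explanation. Put $b=24/25$. The matrix $Q=(\langle\xi_x,\xi_y\rangle^2)$ has eigenvalues $8$ (once) and $b$. The tensor $\langle\xi_x,\xi_y\rangle\langle\xi_y,\xi_z\rangle\langle\xi_z,\xi_x\rangle$ has squared norm $\mathrm{tr}\,Q^3$, and its sum over $z$ is $8Q_{xy}$. Projecting it to $V^{\otimes3}$ gives
$$b^3\Gamma_{33}=512+175b^3-\frac{3\cdot64\cdot175\,b^2+4096}{176}.$$

Inverting, and rounding absolute values upwards, we obtain
$$\Gamma^{-1}\approx10^{-6}\begin{pmatrix}8942&2708&-3579\\2708&8942&-3579\\-3579&-3579&4091\end{pmatrix}.$$

By (12) and (13),
$$m_{11},m_{22}\le0.04302,\qquad m_{12},m_{21}\le0.11905.$$

Next, $m_{31}=\sum_x\mathrm{tr}\,\iota(Pe_x)^3$. Each $Pe_x$ is an average of vectors $e_y$. So the $176\cdot22$ eigenvalues involved are at least $-\sqrt{25/24}/22$. They have sum $0$ and sum of squares $1$. Applying (12) to their negatives gives $m_{31}\ge-0.04083$. The same argument applies to $m_{13},m_{23},m_{32}$.

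Finally, regard $P$ as an element of $V\otimes V$ and put $A=(\iota\otimes\iota)(P)$. Then $m_{33}=\mathrm{tr}\,A^3$ and $\mathrm{tr}\,A^2=1$. Let $\phi\in\mathbb R^{22}\otimes\mathbb R^{22}$ be a unit vector with singular values $c_i$, and put $t=\sum c_i^4\le1$. The projection of $\phi\phi^{\mathsf T}$ onto the tensor square of the traceless symmetric matrices has squared norm
$$\frac{1+t}2-\frac{2t}{22}+\frac1{22^2}\le\Bigl(\frac{21}{22}\Bigr)^2.$$
Hence all eigenvalues of $A$ have absolute value at most $21/22$. By convexity,
$$m_{33}\le(21/22)^3+(43/484)^{3/2}<0.8963.$$

The right side of (11) is therefore at most
$$10^{-6}\bigl(2\cdot8942\cdot0.04302+2\cdot2708\cdot0.11905+4\cdot3579\cdot0.04083+4091\cdot0.8963\bigr)<0.00567.$$
The left side is $174/175^2>0.00568$, a contradiction.

### 6.3 Symplectic groups and $Co_3$

In degree $28$, $\mathrm{Sp}_6(2)$ contains the 2-transitive group $\mathrm{PSU}_3(3)$, so Lemma 1(b) applies. Consider the other actions of $\mathrm{Sp}_{2m}(2)$, $m\ge3$, of degree $2^{m-1}(2^m\pm1)$, and $Co_3$ in degree $276$.

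There are two orbits on ordered triples, given by a two-graph and its complement. So all invariant tensors in $V^{\otimes3}$ are symmetric. For the symplectic groups, $d=(2^m\mp1)(2^{m-1}\pm2)/3$. For $Co_3$, $d=22$.

Suppose $S$ is not a star. Put $\varepsilon=1/N$ and $\mu=nm_{11}/(n-2)$. Inequality (13) gives the following bounds.

| Case | $d$ | Bound on $\mu$ |
|---|---|---|
| $\mathrm{Sp}_6(2)$, $n=36$ | $14$ | $0.030$ |
| $\mathrm{Sp}_{2m}(2)$, $m\ge4$, $n\ge120$ | $\ge34$ | $0.031$ |
| $Co_3$ | $22$ | $0.044$ |

In every case, $\varepsilon\le1/35$ and $\mu+\varepsilon/2\le0.05$.

**Step 1: $P$ is close to rank one.** Let $\Theta$ be a unit invariant tensor orthogonal to $\Theta_1$. Take a singular value decomposition $P=\sum_{i=1}^N\sigma_iv_iw_i^{\mathsf T}$, with largest singular value $\sigma=\sigma_1$. Put
$$c_{ijk}=\tfrac N2\bigl(\Theta(v_i,v_j,v_k)^2+\Theta(w_i,w_j,w_k)^2\bigr).$$
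Schur's lemma gives $\sum_{j,k}c_{ijk}=1$. Since $V^G=0$, we have $\sum_j\Theta(v_1,v_j,v_j)=0$, and similarly for the $w_i$. Cauchy–Schwarz then gives $c_{111}\le1-\varepsilon$.

By (11) and the arithmetic–geometric mean inequality,
$$1-\varepsilon-\mu=N\langle\Theta,P^{\otimes3}\Theta\rangle\le\sum c_{ijk}\sigma_i\sigma_j\sigma_k\le\sum\sigma_i^3\le\sigma.$$
So $\sigma>0.935$, and $\eta:=\sqrt{1-\sigma^2}<0.36<\sigma/2$.

Split the triple sum according to the number of indices equal to $1$. Terms with no such index total at most $\eta^3$. Terms with one or two total at most $\frac32(1-c_{111})\sigma^2\eta$. Using $c_{111}\le1-\varepsilon$, we get
$$0.95-\frac\varepsilon2\le(1-\varepsilon)(1-\eta^2)^{3/2}+\tfrac32\varepsilon\eta+\eta^3.$$
The right side is decreasing on $[0.2,0.36]$. At $\eta=0.2$ it is less than $0.949-0.64\varepsilon$. Hence $\eta<0.2$, and $\sigma^4>11/12$.

**Step 2: a large subgroup.** We follow the method of [Fo]. Put $r(g)=|S\cap Sg|/|S|$, so that $\sum r(g)=|S|$. Averaging (1) over products $s_1s_2^{-1}s_3$ of elements of $S$ gives
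$$\sum_gr(g)^2=|S|\,\frac{1+N\sum\sigma_i^4}{n}.$$
Therefore $\sum r(1-r)<|S|/12$.

Let $K=\{g:r(g)\ge2/3\}$. This set is symmetric and contains $1$. The function $1-r$ is subadditive, so $r\ge1/3$ on $K^2$. For $0\le r\le2/3$,
$$r\le3r(1-r),\qquad r+2\cdot1_{\{r\ge1/3\}}\le12r(1-r).$$
Summing over $G\setminus K$ gives
$$|K|>\tfrac34|S|,\qquad|S|-|K|+2|K^2\setminus K|<|S|.$$
Thus $|K^2|<\frac32|K|$. Freiman's theorem [Fr] states that $K^{-1}K$ is a subgroup whenever $|K^{-1}K|<\frac32|K|$. So $H=K^2$ is a subgroup of index less than $4n/3$.

If $H$ were transitive, Lemma 1(a) would make the mean of $r$ on $H$ equal to $1/n$. So $H$ is intransitive.

In $\mathrm{Sp}_{2m}(2)$, every maximal subgroup other than $O^\pm_{2m}(2)$ has index at least $2^{2m}-1$ [Li, At]. Proper subgroups of $O^\pm_{2m}(2)$ also have index greater than $4n/3$. Each orthogonal group is transitive on the forms of the opposite type. In $Co_3$, the only proper subgroups of index less than $368$ are the point stabilisers [At]. Hence $H=G_x$ for some $x$.

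The mean of $r$ on $G_x$ is $\sum_yB_{xy}^2$. By Lemma 2 this is less than $1/(d-1)<1/3$, contradicting $r\ge1/3$ on $H$.

## 7. The group $\mathrm{P\Gamma L}_2(8)$, and conclusion

Let $G=\mathrm{P\Gamma L}_2(8)$ act on $28$ points, and put $K=\mathrm{PSL}_2(8)$. The derangements are the elements of order $7$, and they all lie in $K$. So the sets in part 2 of the Main Theorem are extremal.

Conversely, by translation it suffices to show that $S_0=S\cap K$ is a point stabiliser $D_{18}$ of $K$ whenever $1\in S$. The group $K$ and its nine Borel subgroups, of order $56$, are transitive on $\Omega$. By Lemma 1(a), $|S_0|=18$, and each coset of a Borel subgroup contains two elements of $S$. Their quotient must be an involution.

For $s\in S_0$, let $I(s)$ be the set of the nine elements $st\in S_0$ with $t$ an involution. These involutions lie in distinct Borel subgroups. The quotient of two distinct elements of $I(s)$ therefore has odd order, necessarily $3$ or $9$. So $I(s)$ is sharply transitive on $\mathbb P^1(\mathbb F_8)$.

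For even $q$, every sharply transitive subset of $\mathrm{PGL}_2(q)$ is a coset of a cyclic group of order $q+1$. This is Thas's theorem that flocks of hyperbolic quadrics of even order are linear [Th].

Take $t\in I(1)$. The sets $I(1)$ and $I(t)$ are disjoint, so they partition $S_0$. Since $1\in I(t)$, the set $I(t)$ is a cyclic group of order $9$. Repeating the argument for each element of $I(1)$ shows that all nine invert this group. Thus $S_0\cong D_{18}$, as required.

**Proof of the Main Theorem.** In every other almost simple 2-transitive group, the socle is 2-transitive. By Lemma 1(b), it suffices to treat the socle. The possibilities in [MST, Table 1] are covered as follows.

- Alternating groups, Mathieu groups and $\mathrm{PSL}_2(2^e)$ are 3-transitive, so [Pa] applies.
- $\mathrm{PSL}_2(q)$ on the projective line, with $q>3$ odd, is covered by [LPSX].
- Unitary and Suzuki groups are covered by Section 4, and Ree groups by Section 5.
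- The groups in part 1, the symplectic groups and $Co_3$ are covered by Section 6. ∎

## References

[AM] B. Ahmadi, K. Meagher, *The Erdős–Ko–Rado property for some 2-transitive groups*, arXiv:1308.0621.

[At] J. H. Conway et al., *Atlas of Finite Groups*, Oxford, 1985.

[Bu] R. Burkhardt, *Über die Zerlegungszahlen der Suzukigruppen Sz(q)*, J. Algebra 59 (1979).

[BV] A. E. Brouwer, H. Van Maldeghem, *Strongly Regular Graphs*, Cambridge, 2022.

[Ca] R. W. Carter, *Simple Groups of Lie Type*, Wiley, 1972.

[CK] P. J. Cameron, C. Y. Ku, *Intersecting families of permutations*, European J. Combin. 24 (2003).

[DR] O. Dudas, R. Rouquier, *Coxeter orbits and Brauer trees III*, arXiv:1204.1606.

[EFF] D. Ellis, Y. Filmus, E. Friedgut, *A quasi-stability result for dictatorships in $S_n$*, Combinatorica 35 (2015).

[Fo] J. J. F. Fournier, *Sharpness in Young's inequality for convolution*, Pacific J. Math. 72 (1977).

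[Fr] G. A. Freiman, *Groups and the inverse problems of additive number theory* (Russian), Kalinin State University, 1973.

[Ge] M. Geck, *Irreducible Brauer characters of the 3-dimensional special unitary groups in non-defining characteristic*, Comm. Algebra 18 (1990).

[GHT] R. Guralnick, F. Herzig, P. H. Tiep, *Adequate groups of low degree*, arXiv:1311.1786.

[Hi] G. Hiss, *The Brauer trees of the Ree groups*, Comm. Algebra 19 (1991).

[Li] M. W. Liebeck, *On the orders of maximal subgroups of the finite classical groups*, Proc. London Math. Soc. 50 (1985).

[LPSX] L. Long, R. Plaza, P. Sin, Q. Xiang, *Characterization of intersecting families of maximum size in PSL(2,q)*, arXiv:1608.07304.

[Me] K. Meagher, *An Erdős–Ko–Rado theorem for the group PSU(3,q)*, arXiv:1708.08418.

[MSi] K. Meagher, P. Sin, *All 2-transitive groups have the EKR-module property*, J. Combin. Theory Ser. A 177 (2021).

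[MS1] K. Meagher, P. Spiga, *An Erdős–Ko–Rado theorem for the derangement graph of PGL(2,q) acting on the projective line*, arXiv:0910.3193.

[MS2] K. Meagher, P. Spiga, *An Erdős–Ko–Rado theorem for the derangement graph of PGL(3,q) acting on the projective plane*, arXiv:1310.2571.

[MST] K. Meagher, P. Spiga, P. H. Tiep, *An Erdős–Ko–Rado theorem for finite 2-transitive groups*, European J. Combin. 55 (2016).

[Pa] V. R. T. Pantangi, *All 3-transitive groups satisfy the strict-EKR property*, arXiv:2311.13055.

[Sp] P. Spiga, *The Erdős–Ko–Rado theorem for the derangement graph of the projective general linear group acting on the projective space*, J. Combin. Theory Ser. A 166 (2019).

[Th] J. A. Thas, *Flocks of non-singular ruled quadrics in PG(3,q)*, Atti Accad. Naz. Lincei Rend. 59 (1975).

[Wa] H. N. Ward, *On Ree's series of simple groups*, Trans. Amer. Math. Soc. 121 (1966).
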